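\documentclass[fleqn,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}_s}
\DeclareMathOperator{\intr}{int}

\newtheorem{nn}{}[section]
\newtheorem{theorem}[nn]{Theorem}
\newtheorem{corollary}[nn]{Corollary}
\newtheorem{lemma}[nn]{Lemma}
\newtheorem{remark}[nn]{Remark}
\newtheorem{question}[nn]{Question}

\title{On the determination of centrally symmetric\\ lattice-convex sets by their projection counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projection count of a finite set $K\subseteq\Z^d$ in a lattice direction is the number of lines in that direction which meet $K$. Gardner, Gronchi, and Zong asked whether these numbers determine a centrally symmetric lattice-convex set up to translations, in analogy with Aleksandrov's projection theorem. They found a planar counterexample with eleven points, and it has remained open whether there are others. We settle the planar problem: up to lattice automorphisms and translations, there is exactly one counterexample. As a complement, we prove uniqueness in every dimension $d\ge3$ for sets whose facets are not too small. This covers all large dilates of every centrally symmetric lattice polytope.
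\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 52C05; Secondary: 52B20, 52C07.

\smallskip
\noindent\emph{Key words and phrases.} Aleksandrov's projection theorem, covariogram, discrete tomography, lattice-convex set, primitive vector, projection count.

\section{Introduction}

One of the basic uniqueness results of \emph{geometric tomography} is Aleksandrov's projection theorem. It says that a centrally symmetric convex body in $\R^d$ is determined, up to translations, by the volumes of its orthogonal projections onto hyperplanes; see \cite[Section~3.3]{Gar06}. In \emph{discrete tomography}, convex bodies are replaced by \emph{lattice-convex} sets, that is, sets which contain every point of $\Z^d$ in their convex hull. Volume is replaced by cardinality.

Gardner, Gronchi, and Zong \cite{GGZ05} posed the resulting \emph{discrete Aleksandrov problem}: is a centrally symmetric lattice-convex set determined, up to translations, by the cardinalities of its projections along all lattice directions? They exhibited two planar sets with eleven points each for which the answer is negative. This left open whether the example is an isolated one, and what happens for $d\ge3$.

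Several partial results are known. In the plane, Zhou \cite{Zho10} treated sets with few points. Xiong \cite{Xio13} proved uniqueness for origin-symmetric sets in the strip $|y|\le2$ whose cardinality is not eleven. Zhang \cite{Zha17} proved uniqueness when the projection counts of the convex hull dilated by the factor two are given as well. Ryabogin, Yaskin, and Zhang \cite{RYZ17} studied a variant in which discrete perimeters of the projections take the place of cardinalities.

The problem is closely tied to the \emph{covariogram} $g_K(u):=|K\cap(K+u)|$. Knowing the projection counts of $K$ amounts to knowing $|K|$ and the values of $g_K$ at primitive vectors. The whole covariogram determines a centrally symmetric lattice-convex set at once, through its support. But there are arbitrarily large lattice cubes without primitive vectors \cite{HS71}, so the projection counts may conceal $g_K$ near every vertex of its support.

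Our method comes from the work of Averkov and Langfeld \cite{AL12} on the discrete covariogram problem. They read the local shape of the boundary of $K$ from the values of $g_K$ along a lattice line, and then use a few well-chosen values of $g_K$ to control how the local pieces fit together. Their lines support the difference set of $K$, and its edges need not contain any primitive vector. We use instead the lines at lattice distance one from the origin, on which \emph{every} lattice vector is primitive. This gives the complete solution of the planar problem (Theorem~\ref{thm:plane}), with no assumption on size or width and without computer search. For $d\ge3$ we obtain uniqueness under a condition on the facets (Theorem~\ref{thm:space}), which plays the role of the long-edge condition in \cite{AL12}. We do not solve the general case $d\ge3$.

Section~\ref{sec:results} contains the notation, the two theorems, their corollaries, and some questions. The proofs occupy Sections~\ref{sec:plane} and~\ref{sec:space}.

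\section{Results and open questions}\label{sec:results}

We write $o$ for the origin and $\overline K$ for the convex hull of $K$. A nonzero vector of $\Z^d$ is \emph{primitive} if its coordinates have no common prime factor. Let $\KK(\Z^d)$ be the class of finite, centrally symmetric, lattice-convex subsets of $\Z^d$ with $d$-dimensional convex hull. The center of symmetry is allowed to be any point of $\frac12\Z^d$.

For primitive $u$, the \emph{projection count} $\pi_K(u)$ is the number of lines parallel to $u$ that meet $K$. If $K$ is lattice-convex, a line containing $k\ge1$ points of $K$ contributes $k-1$ to $g_K(u)$. Hence $\pi_K(u)=|K|-g_K(u)$. Since $g_K$ has finite support, for $d\ge2$ the equality $\pi_K=\pi_L$ is equivalent to
\begin{equation}\label{eq:data}
 |K|=|L|\quad\text{and}\quad g_K(u)=g_L(u)\ \text{ for every primitive } u\in\Z^d.
\end{equation}

Put $E_0:=\{o,\pm(1,0),\pm(0,1),\pm(1,1)\}$ and
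\begin{align*}
 E_1&:=E_0\cup\{\pm(2,0),\pm(1,2)\},\\
 E_2&:=E_0\cup\{\pm(0,2),\pm(2,1)\},\\
 E_3&:=E_0\cup\{\pm(2,2),\pm(1,-1)\}.
\end{align*}
The sets $E_1,E_2,E_3$ belong to $\KK(\Z^2)$; see Figure~\ref{fig:E}.

\begin{figure}[ht]
\centering
$\begin{matrix}
\cdot&\cdot&\cdot&\bullet&\cdot\\
\cdot&\cdot&\bullet&\bullet&\cdot\\
\bullet&\bullet&\bullet&\bullet&\bullet\\
\cdot&\bullet&\bullet&\cdot&\cdot\\
\cdot&\bullet&\cdot&\cdot&\cdot
\end{matrix}
\qquad\qquad
\begin{matrix}
\cdot&\cdot&\bullet&\cdot&\cdot\\
\cdot&\cdot&\bullet&\bullet&\bullet\\
\cdot&\bullet&\bullet&\bullet&\cdot\\
\bullet&\bullet&\bullet&\cdot&\cdot\\
\cdot&\cdot&\bullet&\cdot&\cdot
\end{matrix}
\qquad\qquad
\begin{matrix}
\cdot&\cdot&\cdot&\cdot&\bullet\\
\cdot&\bullet&\bullet&\bullet&\cdot\\
\cdot&\bullet&\bullet&\bullet&\cdot\\
\cdot&\bullet&\bullet&\bullet&\cdot\\
\bullet&\cdot&\cdot&\cdot&\cdot
\end{matrix}$
\caption{The sets $E_1$, $E_2$, and $E_3$.}\label{fig:E}
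\end{figure}

Our first main result is the following classification.

\begin{theorem}\label{thm:plane}
Let $K,L\in\KK(\Z^2)$ not be translates of each other. Then $\pi_K=\pi_L$ if and only if there is $\tau\in\mathrm{GL}_2(\Z)$ such that $K$ is a translate of $\tau E_1$ and $L$ is a translate of $\tau E_2$.
\end{theorem}

\begin{corollary}\label{cor:plane}
A set $K\in\KK(\Z^2)$ is determined by $\pi_K$ within $\KK(\Z^2)$, up to translations, unless it is a translate of $\tau E_1$ for some $\tau\in\mathrm{GL}_2(\Z)$. In that case, the sets with the same projection counts are exactly the translates of $\tau E_1$, $\tau E_2$, and $\tau E_3$. In particular, $K$ is determined whenever $|K|\ne11$.
\end{corollary}

\begin{remark}
By Theorem~\ref{thm:plane}, the example of \cite{GGZ05} is the pair $(E_1,E_2)$ in suitable coordinates. The theorem also strengthens the result of \cite{Zha17}. The edges of $\overline{E_1}$ are primitive vectors, so the projection counts of $2\overline K\cap\Z^2$ alone always determine $K$ up to translations.
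\end{remark}

We turn to higher dimensions. A \emph{form} is a linear function $\xi$ on $\R^d$ with $\xi(\Z^d)=\Z$. A \emph{lattice cube of side $s$} in a level hyperplane of $\xi$ is a set
\[
 \{z+k_1b_1+\dots+k_{d-1}b_{d-1} : k_1,\dots,k_{d-1}\in\{0,\dots,s\}\},
\]
where $z\in\Z^d$ and $b_1,\dots,b_{d-1}$ is a basis of $\Z^d\cap\ker\xi$. For a facet $F$ of $\overline K$ we put $w(F):=\max\xi(K)-\min\xi(K)$, where $\xi$ is a form that is constant on $F$.

\begin{theorem}\label{thm:space}
Let $d\ge3$ and $K\in\KK(\Z^d)$. Assume that every facet $F$ of $\overline K$ contains a lattice cube of side at least
\[
 12\,\bigl(\log_2(w(F)+1)\bigr)^{1/(d-1)}.
\]
Then every $L\in\KK(\Z^d)$ with $\pi_L=\pi_K$ is a translate of $K$.
\end{theorem}

Under dilation, both the widths and the sides of the available cubes grow linearly. Thus we obtain:

\begin{corollary}
Let $d\ge3$, and let $P\subseteq\R^d$ be a centrally symmetric $d$-dimensional lattice polytope. For all sufficiently large integers $k$, the set $kP\cap\Z^d$ is determined within $\KK(\Z^d)$, up to translations, by its projection counts.
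\end{corollary}

What remains of the problem in \cite{GGZ05} is the following.

\begin{question}
For $d\ge3$, is every $K\in\KK(\Z^d)$ determined by $\pi_K$ within $\KK(\Z^d)$, up to translations?
\end{question}

Without central symmetry, one can still compare the two kinds of data.

\begin{question}
Which planar lattice-convex sets have equal projection counts but different covariograms?
\end{question}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

The proof has three stages. We first enclose $K$ and $L$ by common supporting lines in such a way that consecutive lines are coordinate axes for $\Z^2$ and meet in a point of $K\cup L$ (Lemmas~\ref{lem:gap}--\ref{lem:frame}). Next we read the covariogram along a lattice line to find the local shape at these corners (Lemma~\ref{lem:legs}). It follows that $K$ and $L$ consist of the interior lattice points of a single polygon together with alternate vertices (Lemma~\ref{lem:structure}). Finally, a parity argument (Lemma~\ref{lem:parity}) leaves only one such polygon.

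The first lemma holds in every dimension.

\begin{lemma}\label{lem:center}
If $K,L\in\KK(\Z^d)$ satisfy \eqref{eq:data}, then their centers differ by a lattice vector.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be the centers. The set $K\cap(K+u)$ is symmetric about $c+u/2$, so $g_K(u)$ is odd if and only if $c+u/2\in K$. The same holds for $L$ and $c'$.

If $c,c'\in\Z^d$, there is nothing to prove. So let $c\notin\Z^d$, say, and take $z\in K$. Then $2(z-c)=ku$ with $u$ primitive and $k$ a positive odd integer. The point $c+u/2=z-\frac{k-1}{2}u$ is a lattice point of the segment $[c,z]$, so it lies in $K$. Hence $g_L(u)=g_K(u)$ is odd, and $c'+u/2\in\Z^d$.
\end{proof}

For the rest of this section, $K,L\in\KK(\Z^2)$ satisfy \eqref{eq:data} and have the same center. The reflection of a point $z$ in this center is denoted by $z^*$.

By \emph{coordinates} we mean a pair $x,y$ of affine functions mapping $\Z^2$ bijectively onto $\Z^2$. A \emph{gap} of a form or coordinate function $\xi$ on $K$ is an integer between $\min\xi(K)$ and $\max\xi(K)$ that is not in $\xi(K)$. If the primitive vector $u$ spans the kernel of a form $\xi$, then $|\xi(K)|=\pi_K(u)$. Thus $|\xi(K)|=|\xi(L)|$. We call $\xi$ \emph{good} if it has no gap on $K$ and no gap on $L$. In that case $\xi(K)=\xi(L)$.

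Chords parallel to a primitive vector $u$ are measured in units of $u$. The length of the chord of $\overline K$ on the line $\xi=t$ is a concave function of $t$, symmetric about the middle of its range. A chord of length at least one on a lattice line contains a lattice point. These two facts are used repeatedly; compare \cite[Lemma~4.4]{AL12}.

\begin{lemma}\label{lem:gap}
Let the form $\zeta$ have a gap on $K$. Then there are coordinates $x,y$ such that $x+y-\zeta$ is constant and the following hold.
\begin{enumerate}[(a)]
\item $K$ is the union of nonempty sets $K^-\subseteq\{x\le0,\ y\le0\}$ and $K^+\subseteq\{x\ge1,\ y\ge1\}$. The chords of $\overline K$ on the lines $x+y=t$ with $t\le1$ have length less than one.
\item If a form $\xi$ has no gap on $K$ and $\xi,\zeta$ is a basis of the dual lattice, then $\xi$ or $-\xi$ is the linear part of $x$ or of $y$.
\item If $g_K(1,-1)>0$, then $g_K(1,0)>g_K(1,-1)$ and $g_K(0,1)>g_K(1,-1)$.
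\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry, there is a gap not exceeding the value of $\zeta$ at the center. The chord at this level lies strictly between two consecutive lattice points. Choose coordinates in which these points are $(0,1)$ and $(1,0)$ and $x+y-\zeta$ is constant. The assertion on the chords then follows from concavity. Let $K^-$ and $K^+$ be the parts of $K$ with $x+y<1$ and $x+y>1$.

Take $a=(a_1,a_2)\in K^-$ and put $D:=1-a_1-a_2\ge1$. The lattice shears that fix the line $x+y=1$ pointwise change $a_1$ by arbitrary multiples of $D$. So we may assume $-D<a_1\le0$, and then $a_2\le0$ too. Every segment from $K^-$ to $K^+$ crosses $x+y=1$ at a point with both coordinates in $(0,1)$. Applying this to the segments from $a$ shows that the points of $K^+$ have positive coordinates. Applying it to the segments ending at a point of $K^+$ shows that the points of $K^-$ have coordinates less than one.

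(b) Up to sign, $\xi$ is the linear part of $(k+1)x+ky$ for some $k\in\Z$. Unless $k\in\{0,-1\}$, both coefficients are nonzero and have the same sign. By (a), $\xi$ would then have a gap.

(c) Suppose that $z+(1,0)$ and $z+(0,1)$ belong to $K$. By (a) they lie in $K^+$, so both coordinates of $z$ are positive. For $a\in K^-$ we have $z-a=(\alpha,\beta)$ with $\alpha,\beta\ge0$, and
\[
 (1+\alpha+\beta)z=a+\alpha\bigl(z+(1,0)\bigr)+\beta\bigl(z+(0,1)\bigr).
\]
Hence $z\in K$. The same argument for the two reflected points gives $z+(1,1)\in K$. So every pair counted by $g_K(1,-1)$ is a diagonal of a unit square with all vertices in $K$. The left sides of these squares, together with the right side of a rightmost one, are distinct pairs counted by $g_K(0,1)$. The argument for $g_K(1,0)$ is the same.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $x,y$ be coordinates, both without gaps on $K$ and both with minimum $0$ on $K$. If $o\notin K$, then $x+y$ has no gap on $K$.
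\end{lemma}

\begin{proof}
Suppose that it has a gap. By Lemma~\ref{lem:gap}(b), the coordinates given by that lemma differ from $x,y$ only by additive constants and order. So there are integers $a,b\ge0$ such that
\[
 K^-\subseteq\{x\le a,\ y\le b\},\qquad K^+\subseteq\{x>a,\ y>b\},
\]
and the chords on the lines $x+y=t$ with $t\le a+b+1$ have length less than one.

The set $K$ contains points $(p,0)$ and $(0,q)$ with $p,q\ge1$, and both lie in $K^-$. Assume $p\ge q$, say. The segment from $(0,q)$ to a point of $K^+$ meets the line $x+y=p$ at a point with $y\ge q\ge1$. Since $(p,0)\in K$, the chord on this line has length at least one. This is a contradiction.
\end{proof}

Both lemmas of course apply to $L$ as well.

A \emph{frame} is a sequence of good forms $\xi_i$, indexed by $i\in\Z/2m\Z$ with $m\ge2$, which goes once around the origin, satisfies $\xi_{i+m}=-\xi_i$, and has the property that each pair $\xi_i,\xi_{i+1}$ is a basis of the dual lattice. The \emph{coordinates at the $i$-th corner} are
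\[
 x:=\xi_i-\min\xi_i(K),\qquad y:=\xi_{i+1}-\min\xi_{i+1}(K).
\]
The \emph{corner} $v_i\in\Z^2$ is the origin of these coordinates. Consecutive corners may coincide. On both $K$ and $L$, the functions $x$ and $y$ take exactly the values $0,\dots,W$ and $0,\dots,H$, where $W$ and $H$ depend on the corner. The center is $(W/2,H/2)$. Such subdivisions into unimodular cones are standard in the theory of toric surfaces; see \cite[Section~2.5]{Ful93}.

\begin{lemma}\label{lem:frame}
There is a frame all of whose corners lie in $K\cup L$.
\end{lemma}

\begin{proof}
Let $g$ be the common restriction of $g_K$ and $g_L$ to the primitive vectors. Choose $u$ maximizing $g$; then $g(u)>0$. By Lemma~\ref{lem:gap}(c), a form $\xi$ vanishing at $u$ is good.

Since $\xi(K)$ contains two consecutive integers, $g$ is positive at some $u'$ with $|\xi(u')|=1$. Choose $u'$ maximizing $g$ among all such vectors, and let the form $\eta$ vanish at $u'$. Then $\xi,\eta$ is a basis. Suppose that $\eta$ has a gap on $K$ or on $L$. In the coordinates of Lemma~\ref{lem:gap} we have $u'=\pm(1,-1)$. By (b), $|\xi|$ equals $1$ at $(1,0)$ or at $(0,1)$. Now (c) contradicts the choice of $u'$. Hence $\xi,\eta,-\xi,-\eta$ is a frame.

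A good form has width less than $|K|$ on $K$, so there are only finitely many good forms. Take a frame with $m$ maximal. If $v_i\notin K\cup L$, then $\xi_i+\xi_{i+1}$ is good by Lemma~\ref{lem:corner}. Inserting this form and its negative gives a longer frame, a contradiction.
\end{proof}

We fix such a frame and put $C:=\overline{K\cup L}$. Every nonnegative combination of $\xi_i$ and $\xi_{i+1}$ attains its minimum over $C$ at $v_i$. Thus $C$ is the convex hull of the corners, and its face on which $\xi_i$ is minimal is $[v_{i-1},v_i]$.

The next lemma is the key step. It adapts the idea of \cite[Lemma~3.1]{AL12}, where the breakpoints of the covariogram along a line are used to recover edges.

\begin{lemma}\label{lem:legs}
In the coordinates at a corner, let $o\in K\setminus L$. Then $L$ contains $(1,0)$ or $(0,1)$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be minimal with $(p,0),(0,q)\in L$. Suppose that both are at least two. After interchanging the coordinates if necessary, $q\ge p\ge2$.

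\emph{Step 1: the covariogram on the line of vectors $(1,-t)$.} Let $S$ be $K$ or $L$. For $0\le j\le W$, the points of $S$ with $x=j$ form a nonempty column $l_j\le y\le r_j$. For $0\le j<W$ put
\[
 \kappa_j:=r_j+1-l_{j+1},\qquad \delta_j:=l_j-l_{j+1}.
\]
Central symmetry gives $\kappa_{W-1-j}=\kappa_j$ and $r_j-r_{j+1}=\delta_{W-1-j}$. Moreover,
\begin{equation}\label{eq:rows}
 r_{j+1}\ge l_j-1 .
\end{equation}
Indeed, otherwise the line $y=r_{j+1}+1$ would meet $\overline S$, but only strictly between the two columns, and $y$ would have a gap.

Write $s_+:=\max\{s,0\}$. Counting the common points of two intervals of integers, we get
\[
 g_S(1,-t)=\sum_{j=0}^{W-1}\Bigl((\kappa_j-t)_+-2(\delta_j-t)_++(l_j-r_{j+1}-1-t)_+\Bigr).
\]
By \eqref{eq:rows}, the last term vanishes for $t\ge0$. Hence, for every integer $t\ge1$,
\[
 g_S(1,-t-1)-2g_S(1,-t)+g_S(1,-t+1)=|\{j:\kappa_j=t\}|-2\,|\{j:\delta_j=t\}|.
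\]
All vectors $(1,-t)$ are primitive, so the left-hand side is the same for $K$ and $L$. The lower boundary of $\overline K$ is nondecreasing because $o\in K$. So for $S=K$ no $\delta_j$ is positive, and the right-hand side is nonnegative. From now on, all the numbers refer to $S=L$. We have shown that
\begin{equation}\label{eq:match}
 |\{j:\kappa_j=t\}|\ge2\,|\{j:\delta_j=t\}|\qquad\text{for all integers } t\ge1.
\end{equation}

\emph{Step 2: consequences of convexity.} Let $\lambda$ and $\rho$ be the lower and upper boundary functions of $\overline L$ on $[0,W]$. Then $l_j=\lceil\lambda(j)\rceil$ and $r_j=\lfloor\rho(j)\rfloor$. The function $\rho(j)-\lambda(j+1)$ is concave and invariant under $j\mapsto W-1-j$, and its value at $j$ lies in $[\kappa_j-1,\kappa_j+1)$. The function $\lambda(j)-\lambda(j+1)$ is nonincreasing, and its value at $j$ lies in $(\delta_j-1,\delta_j+1)$. Therefore
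\begin{align}
 \kappa_j&\ge\kappa_i-1&&\text{for } i\le j\le W-1-i,\label{eq:kappa}\\
 \delta_j&\le\delta_i+1&&\text{for } i\le j.\label{eq:delta}
\end{align}
The convex function $\lambda$ decreases from $\lambda(0)=q$ to $\lambda(p)=0$. So $\delta_0,\dots,\delta_{p-1}$ are nonnegative and have sum $q$. We have $\delta_{p-1}\ge1$ by the minimality of $p$, and $\delta_0\ge1$ because $\lambda(1)\le q-q/p\le q-1$.

By \eqref{eq:match}, some $\kappa_j$ equals $\delta_0$. Since
\[
 \kappa_0=\kappa_{W-1}=\delta_0+1+(r_0-q)>\delta_0,
\]
this index satisfies $1\le j\le W-2$. Now \eqref{eq:kappa} with $i=0$ shows that $r_0=q$ and that every $\kappa_j$ is at least $\delta_0$. By \eqref{eq:match} again,
\begin{equation}\label{eq:positive}
 \text{every positive } \delta_j \text{ is at least } \delta_0 .
\end{equation}
Finally, \eqref{eq:kappa} with $i=1$ gives $\kappa_1\le\delta_0+1$. As $l_2=q-\delta_0-\delta_1$, this means
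\begin{equation}\label{eq:r1}
 r_1\le q-\delta_1.
\end{equation}

\emph{Step 3: the contradiction.} We distinguish two cases.

\emph{Case 1: $\delta_1=0$.} By \eqref{eq:delta}, $\delta_j\le1$ for all $j\ge1$. Thus $\delta_{p-1}=1$, and \eqref{eq:positive} gives $\delta_0=1$. Hence $q=\delta_0+\dots+\delta_{p-1}\le p-1$, contrary to $q\ge p$.

\emph{Case 2: $\delta_1\ge1$.} From \eqref{eq:rows} and \eqref{eq:r1} we get $r_1=q-1$ and $\delta_1=1$. Then $\delta_0=1$ by \eqref{eq:positive}. Since $\rho(1)<q=\rho(0)$, the point $(0,q)$ is the only highest point of $L$. By symmetry, $(W,0)$ is the only lowest point, so $p=W$. The numbers $\delta_0,\dots,\delta_{W-1}$ therefore have sum $q\ge W$. They are at most two by \eqref{eq:delta}, and $\delta_0=1$. So more than $W/2$ of them are positive. But summing \eqref{eq:match} over $t$ shows that at most $W/2$ are positive.
\end{proof}

Let $I:=\Z^2\cap\intr C$. The \emph{length} of an edge will mean its lattice length.

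\begin{lemma}\label{lem:structure}
Let $K\ne L$. Then $m$ is even, $m\ge4$, and $v_1,\dots,v_{2m}$ are the distinct vertices of $C$. One of the sets $K$, $L$ is $I\cup\{v_i: i\text{ even}\}$ and the other is $I\cup\{v_i:i\text{ odd}\}$. Of any two consecutive edges of $C$, at least one has length one.
\end{lemma}

\begin{proof}
\emph{Step 1: $I\subseteq K\cap L$.} By Lemma~\ref{lem:legs}, in the coordinates at any corner each of the two sets contains one of $o$, $(1,0)$, $(0,1)$. A point $z\in I$ has both coordinates at least one. Thus, for $\alpha,\beta\ge0$, the value of $\alpha x+\beta y$ at $z$ is at least its minimum over $K$. Every linear function arises in this way from some corner, up to an additive constant. So $z\in\overline K$, and hence $z\in K$. Likewise $z\in L$.

\emph{Step 2: if $o\in K\setminus L$ at some corner, then $W,H\ge2$ and $K$ meets the two axes only in $o$.} By Lemmas~\ref{lem:corner} and~\ref{lem:legs}, the values of $x+y$ on $L$ are exactly $1,\dots,W+H-1$. On $K$ this function takes equally many values, including $0$ and $W+H$. So it has exactly two gaps on $K$.

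If $W=1$, the columns of $K$ are $0\le y\le r$ and $H-r\le y\le H$ for some $r$. Here $H-r\le r+1$ since $y$ has no gap, and then $x+y$ has at most one gap. Hence $W\ge2$, and similarly $H\ge2$.

Suppose that some gap $t$ satisfies $2\le t\le W+H-2$. Consider the parallelogram $R\subseteq C$ with vertices $(0,1)$, $(1,0)$, $(W,H-1)$, $(W-1,H)$. Its chord on $x+y=t$ has length one. By Step~1, this chord contains no point of $I$. Therefore its endpoints are lattice points on the boundary of $C$. It follows that the two sides of $R$ parallel to $(W-1,H-1)$ lie on supporting lines of $C$.

Consequently, $C$ is contained in the union of $R$, the triangle with vertices $o,(1,0),(0,1)$, and the reflection of this triangle. As $L$ meets both axes, it contains $(1,0)$ and $(0,1)$, and so $R\subseteq\overline L$. Thus $K\setminus L\subseteq\{o,o^*\}$. On the other hand, $L\setminus K$ contains the two endpoints of the chord. It also contains $(1,0)$ or $(0,1)$, since otherwise $R\subseteq\overline K$. This contradicts $|K|=|L|$.

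So the gaps are $1$ and $W+H-1$. In particular $(1,0),(0,1)\notin K$, which proves the claim.

\emph{Step 3: alternation.} Since $K\ne L$, not all corners lie in $K\cap L$. Let $v_i\in K\setminus L$, say. The face $[v_i,v_{i+1}]$ of $C$ contains a point of $L$, and by Step~2 it meets $K$ only in $v_i$. Hence $v_{i+1}\ne v_i$ and $v_{i+1}\in L\setminus K$. Repeating the argument, we see that the corners lie alternately in $K\setminus L$ and $L\setminus K$, and that $K\cup L$ has no other points on the boundary of $C$.

The assertion on consecutive edges now follows from Lemma~\ref{lem:legs}. Since $v_{i+m}=v_i^*$, the number $m$ is even. For $m=2$, the polygon $C$ would be a rectangle with sides $W,H\ge2$, which is excluded by the assertion on consecutive edges.
\end{proof}

Assume from now on that $K\ne L$. Write $v_i-v_{i-1}=\ell_id_i$, where $d_i$ is primitive and $\ell_i\ge1$. Consecutive pairs $d_i,d_{i+1}$ are equally oriented bases of $\Z^2$. So there are integers $c_i$ with
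\[
 d_{i-1}+d_{i+1}=c_id_i .
\]
As $m\ge4$, four consecutive vectors $d_i$ turn through an angle less than $\pi$. This gives
\begin{equation}\label{eq:c}
 c_i\ge1\quad\text{and}\quad c_ic_{i+1}\ge2.
\end{equation}
We are free to relabel the vertices by starting at any vertex and going in either direction.

\begin{lemma}\label{lem:parity}
Let $0\le\alpha<\ell_1$ and $0\le\beta<\ell_4$ be real numbers, not both zero. Then
\[
 u:=\alpha d_1+\ell_2d_2+\ell_3d_3+\beta d_4
\]
is not a primitive lattice vector.
\end{lemma}

\begin{proof}
Suppose that it is. Put $a:=v_1-\alpha d_1$ and $b:=v_3+\beta d_4$. The points $a,b,a^*,b^*$ lie on the boundary of $C$ in this cyclic order, and $b-a=a^*-b^*=u$. The open boundary arc $\Gamma$ from $b^*$ to $a$ contains exactly the $m-3$ vertices $v_{m+4},\dots,v_{2m}$.

Consider the chords of $C$ parallel to $u$. By concavity, those strictly between $[a,b]$ and $[b^*,a^*]$ have length at least one. If one of them had length one, then all would, and $\Gamma$ would be a line segment. This is impossible because $\Gamma$ contains a vertex. So these chords have length greater than one. By concavity again, the chords outside the strip have length less than one.

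We draw two conclusions. First, a vertex $v$ satisfies $v+u\in I$ if and only if $v\in\Gamma$. Second, no two vertices differ by $u$, since $a$ and $b$ are not both vertices. Using Lemma~\ref{lem:structure} and central symmetry, we obtain
\[
 g_K(u)=g_I(u)+2\,|K\cap\Gamma|,\qquad g_L(u)=g_I(u)+2\,|L\cap\Gamma|.
\]
But $|K\cap\Gamma|+|L\cap\Gamma|=m-3$ is odd. So $g_K(u)\ne g_L(u)$, contrary to \eqref{eq:data}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
\emph{Sufficiency.} Let $u=(x,y)$ be primitive. A direct count shows that $g_{E_3}(u)$ equals $6$, $4$, or $2$ if $x^2-xy+y^2$ equals $1$, $3$, or $7$, respectively, and equals $0$ otherwise. The automorphisms $(x,y)\mapsto(x,x-y)$ and $(x,y)\mapsto(y,x)$ preserve this quadratic form. The first maps $E_3$ to $E_1$, and the second maps $E_1$ to $E_2$. So $E_1,E_2,E_3$ have equal projection counts, and so do their images under any $\tau\in\mathrm{GL}_2(\Z)$.

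\emph{Necessity.} By Lemma~\ref{lem:center} we may use the setting above. Consider any labeling with $\ell_2=1$. In the basis $d_2=(1,0)$, $d_3=(0,1)$ we have $d_1=(c_2,-1)$ and $d_4=(-1,c_3)$. The vector in Lemma~\ref{lem:parity} is then
\[
 u=(1+\alpha c_2-\beta,\ \ell_3-\alpha+\beta c_3).
\]

\emph{Claim 1. If $\ell_2=1$, then one of $\ell_1,\ell_3$ equals one and the other is at most two.}
Reversing the labeling if necessary, assume $\ell_3\le\ell_1$, and take $\beta=0$. If $\ell_3\ge2$, then $\alpha=\ell_3-1$ is admissible and gives a lattice vector $u$ with second coordinate $1$. If $\ell_3=1$ and $\ell_1\ge3$, then $\alpha=2$ gives one with second coordinate $-1$. Both contradict Lemma~\ref{lem:parity}.

\emph{Claim 2. If $\ell_2=1$, then $c_3=1$ or $(c_2,c_3)=(1,2)$.}
Otherwise $c_2c_3-1>c_2\ge1$. Then $\alpha:=1/(c_2c_3-1)$ and $\beta:=c_2\alpha$ lie in $(0,1)$. They give $u=(1,\ell_3+1)$, which again contradicts Lemma~\ref{lem:parity}.

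By Lemma~\ref{lem:structure} and Claim~1, there are two consecutive edges of length one. By Claim~2, one of them has $c_i=1$. So we can choose the labeling with $\ell_2=\ell_3=1$ and $c_2=1$. Claim~2, applied in both directions, and \eqref{eq:c} now give $c_1=c_3=2$. Therefore
\[
 d_0=(1,-2),\quad d_1=(1,-1),\quad d_2=(1,0),\quad d_3=(0,1),\quad d_4=(-1,2).
\]
Since $d_4=-d_0$ and $m\ge4$, we have $m=4$ and $\ell_0=\ell_4$. Claim~1 gives $\ell_1,\ell_4\le2$, and by Lemma~\ref{lem:structure} they are not both two.

The vector
\[
 v_4-v_0=(1+\ell_1-\ell_4,\ 1-\ell_1+2\ell_4)
\]
is a vertex of $C-C$, so it has only one representation as a difference of two points of $C$. Both $v_0$ and $v_4$ belong to one of the sets $K,L$ and not to the other. Hence $g_K$ and $g_L$ differ at $v_4-v_0$, and this vector is not primitive. For $(\ell_1,\ell_4)=(1,1)$, $(2,1)$, $(1,2)$ it equals $(1,2)$, $(2,1)$, $(0,4)$, respectively. So $\ell_1=1$ and $\ell_4=2$.

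The center is thus a lattice point. Moving it to $o$, we find
\[
 v_0=(0,-2),\quad v_1=(1,-3),\quad v_2=(2,-3),\quad v_3=(2,-2).
\]
The automorphism $(x,y)\mapsto(-x-y,x)$ maps these points to $(2,0)$, $(2,1)$, $(1,2)$, $(0,2)$, and it maps $I$ to $E_0$. By Lemma~\ref{lem:structure}, it maps $\{K,L\}$ to $\{E_1,E_2\}$. Interchanging the coordinates interchanges $E_1$ and $E_2$, so either order can be achieved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
It remains to show that a set $L\in\KK(\Z^2)$ with $\pi_L=\pi_{E_1}$ is a translate of $E_1$, $E_2$, or $E_3$. If $L$ is not a translate of $E_1$, then it is a translate of $\tau E_2$ for some $\tau\in\mathrm{GL}_2(\Z)$ with $\tau E_1=E_1$. The primitive vectors with $g_{E_1}(u)=6$ are the nonzero points of $E_0$, so $\tau E_0=E_0$. The twelve automorphisms of $E_0$ are generated by $u\mapsto-u$ and the two maps used in the proof of sufficiency. All of them permute $E_1,E_2,E_3$.
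\end{proof}

\section{Proof of Theorem~\ref{thm:space}}\label{sec:space}

Here we work on the supporting hyperplanes of the difference set, as in \cite[Lemma~3.1]{AL12}. For $d\ge3$, a simple sieve supplies enough primitive vectors there. We use them first to show that $L$ contains a large part of each facet of $K$, and then to show that $L$ has no point beyond that facet.

\begin{lemma}\label{lem:sieve}
Let $d\ge3$, let $\xi$ be a form, and let $h,s$ be positive integers with $s\ge4(\log_2h)^{1/(d-1)}$. Then every lattice cube of side $s$ in the hyperplane $\xi=h$ contains a primitive vector.
\end{lemma}

\begin{proof}
A nonprimitive vector of the cube is divisible by a prime $p$ dividing $h$, and there are at most $\log_2h$ such primes. The coordinates $k_i$ of any two multiples of $p$ in the cube are congruent modulo $p$. So the cube contains at most $(s/p+1)^{d-1}$ multiples of $p$. The sum of $p^{-2}$ over all primes is less than $1/2$. Hence Minkowski's inequality gives
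\[
 \Bigl(\sum_{p\mid h}\bigl(\tfrac sp+1\bigr)^{d-1}\Bigr)^{1/(d-1)}
 \le s\Bigl(\sum_{p\mid h}p^{-2}\Bigr)^{1/2}+(\log_2h)^{1/(d-1)}<\tfrac34s+\tfrac14s=s.
\]
Thus fewer than $s^{d-1}$ of the $(s+1)^{d-1}$ points of the cube are nonprimitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
By Lemma~\ref{lem:center} we may assume that $K$ and $L$ have the same center $c$. By \eqref{eq:data}, the sets
\[
 K-K=K+K-2c\quad\text{and}\quad L-L=L+L-2c
\]
contain the same primitive vectors.

Let $F$ be a facet of $\overline K$, let $\xi$ be the form that attains its maximum $h$ over $\overline K$ on $F$, and put $w:=w(F)$. Then $h=\xi(c)+w/2$. Put
\[
 \Lambda:=(\log_2(w+1))^{1/(d-1)}\ge1,\qquad t:=\lceil2\Lambda\rceil\le3\Lambda .
\]
By assumption, $F$ contains a lattice cube $Z$ of side $4t$. We use its coordinates $k_1,\dots,k_{d-1}$ on the hyperplane $\xi=h$, so that $\overline Z=[0,4t]^{d-1}$.

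The set $Z+Z-2c\subseteq K-K$ is a lattice cube of side $8t$ in the hyperplane $\xi=w$. By Lemma~\ref{lem:sieve}, each of its $2^{d-1}$ corner subcubes of side $2t$ contains a primitive vector $u$. This vector lies in $L-L$, and so $c+u/2\in\overline L$. Thus $\overline L$ meets each of the $2^{d-1}$ boxes that are products of the intervals $[0,t]$ and $[3t,4t]$. Taking convex combinations one coordinate at a time, we get $[t,3t]^{d-1}\subseteq\overline L$. Hence $L$ contains a lattice cube $Z'$ of side $2t$ in the hyperplane $\xi=h$.

Suppose that $L$ has a point $z$ with $\xi(z)=h+j$ and $j\ge1$. If $j\ge2$, the convex hull of $Z'\cup\{z\}$ meets the hyperplane $\xi=h+1$ in a translate of $(1-1/j)\overline{Z'}$. This is a cube of side at least one, so it contains a lattice point. We may therefore assume $j=1$.

Then $z+Z'-2c\subseteq L-L$ is a lattice cube of side $2t$ in the hyperplane $\xi=w+1$. By Lemma~\ref{lem:sieve} it contains a primitive vector. This vector cannot lie in $K-K$, where $\xi\le w$, and we have a contradiction.

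So $L$ satisfies every facet inequality of $\overline K$, that is, $L\subseteq K$. Since $|K|=|L|$, we conclude that $K=L$.
\end{proof}

\end{document}
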